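\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newcommand\jobs{\mathcal J}
\newcommand\machines{\mathcal M}
\newcommand\OPT{\mathrm{OPT}}
\newcommand\Evict{\textsc{Evict}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Quasi-Polynomial $(11/6+\epsilon)$-Approximation for Restricted Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jansen and Rohwedder showed that the Restricted Assignment Problem can be approximated
within $11/6+\epsilon$ in time $n^{O(1/\epsilon\cdot\log n)}$, even when compared with the
optimum of the configuration LP. We give a short, self-contained proof of their theorem.
The algorithm is one recursive procedure with four cases. It needs no layers and no leap
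graph, and its analysis needs no lexicographic potential and no dual solution.
\end{abstract}

\section{Introduction}
An instance of \textsc{Restricted Assignment} consists of jobs $\jobs$ and machines
$\machines$. Each job $j$ has a size $p_j>0$ and a non-empty set
$\Gamma(j)\subseteq\machines$ of machines on which it may run. We look for an allocation
$\sigma:\jobs\to\machines$, with $\sigma(j)\in\Gamma(j)$ for all $j$, of minimum makespan.
The makespan is the largest total size placed on one machine.
Lenstra, Shmoys, and Tardos~\cite{LST} gave a polynomial $2$-approximation, even for
unrelated machines, and proved that every ratio below $3/2$ is NP-hard to achieve.

Svensson~\cite{Sve} bounded the integrality gap of the configuration LP by $33/17$.
His local search, which is not known to be efficient, descends from the work of
Haxell~\cite{Hax} on hypergraph matchings and of Asadpour, Feige, and Saberi~\cite{AFS}
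on the \textsc{Santa Claus} problem. Polynomial algorithms with ratio below $2$ are known
for instances with two job sizes~\cite{CKL,Ann}. For general sizes, Jansen and Rohwedder
lowered the bound on the gap to $11/6$~\cite{JR17}, which is still the best
known~\cite{EMV}. They also obtained an $(11/6+\epsilon)$-approximation in time
$n^{O(1/\epsilon\cdot\log n)}$, where $n=|\jobs|+|\machines|$~\cite{JR20}.

In this article we reprove the latter theorem with the same ratio and the same form of
running time bound. As in~\cite{JR20}, the algorithm is combinatorial and its guarantee
holds against the configuration LP, so the bound on the gap follows as well.
The only outside facts we use are Hall's theorem and a polynomial algorithm for bipartite
matching.

\paragraph*{Comparison to related algorithms}
The local ingredients of our algorithm are due to Jansen and Rohwedder~\cite{JR17,JR20}.
These are the three size classes, the truncation of sizes at $5/6$, machines that repel
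jobs, the thresholds for medium jobs, and the greedy choice of critical machines, each
paid for by a private well-loaded machine. The plan of bounding the search depth by
geometric growth, without counting exchanges of large items, comes from
Pol\'a\v{c}ek and Svensson~\cite{PS}. For matroid versions of \textsc{Santa Claus},
growth has been derived from a primal LP solution by Davies, Rothvoss, and
Zhang~\cite{DRZ}, and a recursive local search appears in Bamas et al.~\cite{BLMRS}.

What we replace is the global structure of~\cite{JR20}, which accounts for most of that
proof. There are three changes.
\begin{enumerate}
\item In~\cite{JR20}, layers of four kinds are rebuilt after every move. An order on
  job--machine pairs is carried along so that successive structures can be compared
  lexicographically. Here a call keeps its arguments until it has succeeded, and we only
  have to count the iterations of one loop (Lemma~\ref{lem:loop}).
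\item In~\cite{JR20}, chains of huge jobs are handled by a leap graph with layers of its
  own. Here a huge job that is in the way is removed by a recursive call, after which the
  caller finishes at once. Such calls do not branch, so their depth is harmless.
\item In~\cite{JR20}, the depth is bounded by a dual solution that is a geometrically
  weighted sum over all layers. Here we show that one quantity, defined from a primal
  solution, grows by a factor $1+\epsilon$ from one level to the next
  (Lemma~\ref{lem:growth}).
\end{enumerate}

\paragraph*{Notation}
We abbreviate $\sum_{j\in A}p_j$ by $p(A)$, and likewise for other functions on the jobs.
The allocation $\sigma$ changes over time, and $J_i=\sigma^{-1}(i)$ always denotes the
jobs currently on machine $i$. The largest size is $p_{\max}$.

\paragraph*{Configuration LP}
Given $\tau$, a \emph{configuration} for machine $i$ is a possibly empty set $C$ of jobs
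with $p(C)\le\tau$ and $i\in\Gamma(j)$ for all $j\in C$. The configuration LP~\cite{BS}
has a variable $x_{i,C}\ge0$ for each such pair, and the constraints
\begin{equation}\label{eq:lp}
  \sum_{C}x_{i,C}=1\quad(i\in\machines),
  \qquad\qquad
  \sum_{i}\sum_{C\ni j}x_{i,C}\ge1\quad(j\in\jobs).
\end{equation}
Let $\OPT^*$ be the least $\tau$ for which~\eqref{eq:lp} is feasible. It is at most the
optimal makespan, and $p_{\max}\le\OPT^*\le n\,p_{\max}$.

\section{Quasi-polynomial time algorithm}
Fix $\epsilon\in(0,1]$ and $\tau\ge p_{\max}$. Our algorithm either finds an allocation of
makespan at most $(11/6+\epsilon)\tau$ or fails, and we will show that it fails only if
$\OPT^*>\tau$. We scale the sizes so that $\tau=1$ and put $T=11/6+\epsilon$.

\subsection{Algorithm}
A job $j$ is \emph{small} if $p_j\le1/2$ and \emph{big} otherwise. A big job is
\emph{medium} if $p_j<5/6$ and \emph{huge} otherwise. Note that a configuration contains
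at most one big job. The \emph{weight} of $j$ is
\[
  w_j=\min\{p_j,\,5/6\}.
\]
A machine $i$ is \emph{bad} if $p(J_i)>T$, and \emph{full} if $w(J_i)>7/6+\epsilon$.
A big job $j$ \emph{fits} on $i$ if the non-huge jobs in $J_i$ have total size at most
$T-p_j$.

\begin{definition}[Valid move]
Moving $j$ to a machine $i\in\Gamma(j)\setminus\{\sigma(j)\}$ is \emph{valid} if
\begin{enumerate}
\item $j$ is small and $i$ is not full, or
\item $j$ is big, $j$ fits on $i$, and $i$ holds no huge job.
\end{enumerate}
\end{definition}

We start from an allocation with at most one huge job per machine. It is found by matching
the huge jobs to machines and placing the other jobs arbitrarily. If there is no such
matching, the algorithm fails. Valid moves preserve this property, so we always have
\begin{equation}\label{eq:weight}
  p(J_i)\le w(J_i)+1/6 .
\end{equation}
Hence the target of a valid move is not bad afterwards. For a big job this holds by
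definition, and for a small job the new load is at most $(7/6+\epsilon)+1/6+1/2=T$.

The work is done by a procedure $\Evict(U,A,d)$. Its arguments are a set $U$ of
\emph{closed} machines, a set $A$ of \emph{marked} jobs, and a \emph{level} $d$.
It performs valid moves until some marked job has moved. The main loop is:
\begin{center}
while there is a bad machine $i$, call $\Evict(\{i\},J_i,0)$.
\end{center}

\paragraph*{Repelled jobs}
Machine $i$ \emph{repels} job $j$ with respect to $(U,A)$ if
\begin{itemize}
\item $i\in U$, or
\item $j$ is big and $A\cap J_i$ contains a big job of weight at least $w_j$.
\end{itemize}
A \emph{request} is a pair $(j,i)$ such that $j\in A$ is big, $i\in\Gamma(j)$, and $i$ does
not repel $j$. A marked big job is repelled by its own machine, so $i\ne\sigma(j)$ for
every request.

\paragraph*{Thresholds}
Each call has a local set $K$ of \emph{critical} machines, on which it tries to make room
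for a request. Let $N$ consist of $U\cup K$ and all machines to which a small job on
$U\cup K$ may go:
\[
  N=U\cup K\cup\bigcup\{\Gamma(s): s\text{ small},\ \sigma(s)\in U\cup K\}.
\]
For $i\notin N$ and $\theta\ge0$ define
\begin{align*}
  S_i&=\{s\in J_i: s\text{ small},\ \Gamma(s)\subseteq N\cup\{i\}\},\\
  B_i(\theta)&=S_i\cup\{j\in J_i: j\text{ medium},\ p_j\le\theta\}.
\end{align*}
Thus $S_i$ holds the small jobs that cannot leave $i$ once $N$ is closed.
The \emph{threshold} $\theta_{ji}$ of a request $(j,i)$ with $i\notin N$ is the least
$\theta\ge0$ such that
\[
  p(B_i(\theta))+p_j>T,
\]
and it is $\infty$ if there is no such $\theta$. If $0<\theta_{ji}<\infty$, then by
minimality $B_i(\theta_{ji})$ contains a medium job of size exactly $\theta_{ji}$.

\paragraph*{Description of the procedure}
The procedure is given as Algorithm~\ref{alg:evict}. Each iteration applies the first of
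four cases whose condition holds. Choices are arbitrary, and the moves of nested calls
count as moves of the caller.

\begin{algorithm}[ht]
\caption{$\Evict(U,A,d)$}
\label{alg:evict}
\begin{algorithmic}
\STATE \textbf{if} $(1+\epsilon)^d>|\machines|$ \textbf{then} stop the whole algorithm and fail
\STATE $K\gets\emptyset$
\WHILE{no job of $A$ has moved during this call}
  \STATE compute $N$ and the thresholds from the current $\sigma$ and $K$
  \IF{there is a request $(j,i)$ such that $j$ fits on $i$}
    \STATE \textbf{(big)} if $i$ holds a huge job $h$, call $\Evict(U,A\cup\{h\},d)$
    \STATE \phantom{\textbf{(big)}} if no job of $A$ has moved, move $j$ to $i$
  \ELSIF{some $i\in N\setminus(U\cup K)$ is not full}
    \STATE \textbf{(small)} move a small job $s$ with $\sigma(s)\in U\cup K$ and $i\in\Gamma(s)$ to $i$
  \ELSIF{some request $(j,i)$ with $i\notin N$ has $\theta_{ji}=\infty$}
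    \STATE \textbf{(critical)} add $i$ to $K$
  \ELSE
    \STATE \textbf{(expand)} $A'\gets A\cup\sigma^{-1}(N)\cup
      \bigcup\{B_i(\theta_{ji}):(j,i)\text{ request},\ i\notin N\}$
    \STATE \phantom{\textbf{(expand)}} call $\Evict(N,A',d+1)$
  \ENDIF
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}
We first check the moves. Then we show that closed machines carry much weight, deduce
that the level stays small if the LP is feasible, and bound the length of the loop.

\begin{lemma}\label{lem:moves}
Every call $\Evict(U,A,d)$ has the following properties.
\begin{enumerate}
\item[(i)] As soon as a job of $A$ moves, the call returns without a further move.
  It returns in no other way.
\item[(ii)] No job is moved to a machine that repels it with respect to $(U,A)$.
\item[(iii)] All moves are valid.
\end{enumerate}
\end{lemma}
\begin{proof}
Every nested call has arguments $U'\supseteq U$ and $A'\supseteq A$. So once a job of $A$
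moves, the call and all its unfinished nested calls skip any pending move in (big) and
leave their loops. This gives (i). In particular, the marked jobs stay in place until the
last move, so the repelled jobs and the requests of a call are fixed.

A move that a call makes itself is either one of its requests or takes a small job to a
machine that is not closed. Hence it is not repelled with respect to the arguments of that
call. Shrinking the arguments creates no new repelled jobs, which gives (ii).

We prove (iii) by induction over the moves. The only case to check is the move of $j$ to
$i$ in (big) after a call $\Evict(U,A\cup\{h\},d)$. No job of $A$ has moved, so the last
move of that call took $h$ away from $i$. Until then $i$ repelled all big jobs, because
$h$ was marked and has the maximum weight $5/6$. Thus $i$ now holds no huge job, and it has
received only small jobs. If it has received none, then $j$ still fits. Otherwise, $i$ held
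$h$ and was not full when the last one arrived, so its non-huge jobs have total size at most
\[
  (7/6+\epsilon)-5/6+1/2=5/6+\epsilon\le T-p_j .
\]
Again $j$ fits.
\end{proof}

An iteration of type (big) always moves a job of $A$, unless a nested call does not
return. So it is the last iteration of its call. In (small) the target lies outside
$U\cup K$, and during (expand) all of $N$ is closed. Hence:
\begin{equation}\label{eq:noentry}
  \text{No job enters $U\cup K$ in an iteration of a type other than (big).}
\end{equation}

\begin{lemma}\label{lem:inv}
From the start of a call $\Evict(U,A,d)$ until a job of $A$ moves,
\begin{enumerate}
\item[(a)] $\sigma^{-1}(U)\subseteq A$, and every small job $s\in A$ with
  $\sigma(s)\notin U$ has $\Gamma(s)\subseteq U\cup\{\sigma(s)\}$;
\item[(b)] $U\ne\emptyset$ and $w(\sigma^{-1}(U))\ge(1+\epsilon)|U|$.
\end{enumerate}
\end{lemma}
\begin{proof}
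In this period no marked job moves and no job enters $U$, so it suffices to consider the
start of the call. A call from the main loop satisfies (a) trivially and (b)
by~\eqref{eq:weight}. A call in (big) inherits both properties from its caller. A call
$\Evict(N,A',d+1)$ in (expand) satisfies (a) by the definitions of $A'$ and $S_i$ and by
(a) for the caller. It remains to prove (b) for $N$ at the moment of such a call.

Let $F=N\setminus(U\cup K)$. Since (small) does not apply, every machine in $F$ has weight
more than $7/6+\epsilon$. Every $i\in K$ is the target of a request $(j,i)$. Since (big)
does not apply, $j$ does not fit on $i$, and so $w(J_i)>T-p_j\ge5/6+\epsilon$.
The sets $U$, $K$, $F$ partition $N$, and therefore
\[
  w(\sigma^{-1}(N))\ge(1+\epsilon)|N|+\tfrac16\bigl(|F|-|K|\bigr).
\]

We finish by showing $|F|\ge|K|$. Let $i_1,\dots,i_r$ be the machines of $K$ in the order
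of their addition. Let $(j_q,i_q)$ be the request for which $i_q$ was added, and let $N_q$
be the set $N$ computed in that iteration. Since the threshold was infinite, the set
$S_{i_q}$ and the medium jobs on $i_q$ then had total size at most $T-p_{j_q}$.
By~\eqref{eq:noentry}, $i_q$ has received no job since, and yet $j_q$ does not fit on it
now. So $i_q$ still holds a small job $s_q$ that was then outside $S_{i_q}$. Choose
\[
  f_q\in\Gamma(s_q)\setminus(N_q\cup\{i_q\}).
\]
As $N_q\supseteq U\cup\{i_1,\dots,i_{q-1}\}$, we have $f_q\notin U\cup\{i_1,\dots,i_q\}$.
The job $s_q$ has stayed on $i_q$, so $f_q$ belongs to the current $N$ and to $N_t$ for all
$t>q$. Neither $i_t$ nor $f_t$ belongs to $N_t$, so both differ from $f_q$.
Thus $f_1,\dots,f_r$ are distinct machines of $F$.
\end{proof}

\begin{lemma}\label{lem:growth}
If the configuration LP is feasible for $\tau$, then the algorithm does not fail.
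\end{lemma}
\begin{proof}
Let $x$ satisfy~\eqref{eq:lp}. No configuration contains two huge jobs, so every set $H$ of
huge jobs has $|H|\le\sum_{i,C}x_{i,C}|H\cap C|\le|\bigcup_{j\in H}\Gamma(j)|$.
By Hall's theorem the initial matching exists.

Call a pair $(i,C)$ \emph{settled} by $(U,A)$ if
\[
  i\in U\qquad\text{or}\qquad w(A\cap J_i)\ge w(C)+\epsilon .
\]
Let $V(U,A)$ be the sum of $x_{i,C}$ over the settled pairs. Then
$|U|\le V(U,A)\le|\machines|$. A settled pair stays settled when $U$ and $A$ grow, and
$V(U,A)$ does not change while the jobs of $A$ stay in place. We claim that every call in
(expand) satisfies
\begin{equation}\label{eq:growth}
  V(N,A')\ge(1+\epsilon)\,V(U,A).
\end{equation}
Calls from the main loop have $V\ge1$, and calls in (big) do not decrease $V$. So the claim
implies $(1+\epsilon)^d\le V\le|\machines|$ for every call of level $d$, which proves the
lemma.

For the claim, put $\delta(i,C)=w(A\cap J_i)-w(A\cap C)$. By~\eqref{eq:lp},
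\begin{equation}\label{eq:sum}
  \sum_{i,C}x_{i,C}\,\delta(i,C)
  =w(A)-\sum_{j\in A}w_j\sum_i\sum_{C\ni j}x_{i,C}\le0 .
\end{equation}
We split this sum into three parts, using $w(C)\le1$ throughout.

\begin{description}
\item[Pairs settled by $(U,A)$.]
By Lemma~\ref{lem:inv}, the pairs with $i\in U$ contribute at least
$w(\sigma^{-1}(U))-|U|\ge\epsilon|U|$. Every other settled pair has
$\delta(i,C)\ge\epsilon$. The total is at least $\epsilon V(U,A)$.

\item[Pairs settled by $(N,A')$ but not by $(U,A)$.]
As $\delta(i,C)\ge-1$, they contribute at least $V(U,A)-V(N,A')$.

\item[Pairs not settled by $(N,A')$.]
We show that $\delta(i,C)\ge0$. Note that $i\notin N$. Let $s\in A\cap C$ be small, so that
$i\in\Gamma(s)$. Then $\sigma(s)\notin U$, since otherwise $i\in N$. Hence
$\sigma(s)=i$ by Lemma~\ref{lem:inv}(a). So all small jobs of $A\cap C$ lie in $A\cap J_i$,
and we are done unless $A\cap C$ contains a big job $j$, which is then unique.

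If $i$ repels $j$ with respect to $(U,A)$, then $A\cap J_i$ also contains a big job of
weight at least $w_j$, and $\delta(i,C)\ge0$ follows. Otherwise $(j,i)$ is a request. Its
threshold is finite because (critical) does not apply. The set $B_i(\theta_{ji})$ lies in
$A'\cap J_i$ and contains no huge job, so
\[
  w(A'\cap J_i)\ge p(B_i(\theta_{ji}))>T-p_j=\tfrac56+(1-p_j)+\epsilon\ge w(C)+\epsilon .
\]
This is impossible, as $(i,C)$ is not settled by $(N,A')$.
\end{description}
Adding the three parts, \eqref{eq:sum} gives $0\ge(1+\epsilon)V(U,A)-V(N,A')$,
which is~\eqref{eq:growth}.
\end{proof}

\begin{lemma}\label{lem:loop}
The loop of a single call has $O(n^5)$ iterations.
\end{lemma}
\begin{proof}
We ignore the last iteration, if there is one. The others are not of type (big) and move no
job of $A$. By~\eqref{eq:noentry}, only $O(n^2)$ of them add a machine to $K$ or remove a
job from a machine of $K$. These include all iterations of types (small) and (critical).
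Between two of them, $N$ is constant and all iterations are of type (expand). No job then
enters $N$, so at most $n$ of these iterations remove a job from $N$.

Thus $O(n^3)$ iterations cut the loop into \emph{runs}: sequences of (expand) iterations
during which $N$ is constant and no job enters or leaves $N$. It suffices to show that a
run has at most $n^2$ iterations.

During a run every $S_i$ is constant, since a job with $\Gamma(s)\subseteq N\cup\{i\}$
could only move to, from, or within $N$. Consider a request $(j,i)$ with $i\notin N$, and
its threshold at the start of an iteration. If $\theta_{ji}>0$, then $A'\cap J_i$ contains
a medium job of size $\theta_{ji}$. So no medium job of size at most $\theta_{ji}$ enters
$i$ in this iteration. Consequently the sets $B_i(\theta)$ with $\theta<\theta_{ji}$ gain
no job, and $\theta_{ji}$ never decreases during the run.

Each iteration of the run ends with the move of a job in $A'$. This job is not in $A$, not
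on $N$, and not in any $S_i$. Hence it is a medium job of size at most $\theta_{ji}$ that
leaves $i$, for some request $(j,i)$. By the previous paragraph it cannot return to $i$
during the run. So each job--machine pair accounts for at most one iteration.
\end{proof}

\begin{theorem}[Jansen and Rohwedder~\cite{JR20}]\label{thm:main}
For every $\epsilon\in(0,1]$, an allocation for \textsc{Restricted Assignment} of makespan
at most $(11/6+\epsilon)\OPT^*$ can be computed in time $n^{O(1/\epsilon\cdot\log n)}$,
where $n=|\jobs|+|\machines|$.
\end{theorem}
\begin{proof}
First fix $\tau$. By Lemma~\ref{lem:moves}(iii), no machine becomes bad and no bad machine
receives a job. Each call from the main loop that returns has removed a job from a bad
machine. So there are at most $n$ such calls, and unless the algorithm fails, it ends with
makespan at most $(11/6+\epsilon)\tau$.

A call has at most one child of the same level, namely in (big). This child has one more
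marked job: $h\notin A$, since $i$ does not repel $j$. Hence the calls of one level form
chains of length at most $n$. By Lemma~\ref{lem:loop}, each chain starts $O(n^6)$ chains of
the next level. The level never exceeds
$1+\log_{1+\epsilon}|\machines|=O(1/\epsilon\cdot\log n)$, and an iteration takes
polynomial time apart from its nested call. The running time for one $\tau$ is therefore
$n^{O(1/\epsilon\cdot\log n)}$.

Now try $\tau=(1+\epsilon)^kp_{\max}$ for $k=0,1,2,\dots$ until the algorithm does not
fail. By Lemma~\ref{lem:growth}, this happens after $O(1/\epsilon\cdot\log n)$ attempts and
with $\tau\le(1+\epsilon)\OPT^*$. The resulting makespan is at most
\[
  (11/6+\epsilon)(1+\epsilon)\OPT^*\le(11/6+4\epsilon)\OPT^* .
\]
Running the algorithm with $\epsilon/4$ in place of $\epsilon$ completes the proof.
\end{proof}

The restriction to $\epsilon\le1$ loses nothing, since a larger $\epsilon$ only weakens the
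required ratio. An instance has finitely many allocations, so letting $\epsilon$ tend to
$0$ also recovers the result of~\cite{JR17}.

\begin{theorem}[Jansen and Rohwedder~\cite{JR17}]
Every instance of \textsc{Restricted Assignment} has an allocation of makespan at most
$11/6\cdot\OPT^*$.
\end{theorem}

\end{document}
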